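# Aligning Multiple Samples of an Arbitrary Graph: Exact Recovery without a Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the alignment of $m$ unlabeled graphs obtained by subsampling the edges of a common parent on $n$ nodes, with no assumption on the parent. First, we show that not knowing the parent costs an additive $O(\log n/m)$ in the sampling rate, and that this cost can occur. This gives a sharp condition for exact recovery, for every parent, as soon as $ms\gg\log n$, where $s$ is the subsampling probability. The parent itself is recovered as well. Second, we reduce multi-graph alignment to two-graph alignment for every $m$. If one graph can be matched after a genie has aligned the other $m-1$, then all $m$ graphs can be aligned without the genie at $O(\log (mn))$ times the rate. Thus the last-matching converse of Ameen and Hajek is tight up to a logarithmic factor in every model. We also show that no constant factor suffices.

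## 1 Introduction

A network is often observed several times, each time with some edges missing and the node names removed. Graph alignment asks for the node correspondence between the observations. Examples include:

1. **Social networks**, where aligning an anonymized graph with public ones identifies its users [NS09].
2. **Biological networks**, where aligning protein interaction graphs reveals conserved function [SXB08].
3. **Network denoising**, where aligned observations are merged to estimate the underlying graph [JLK21].

The known thresholds for multiple graphs concern parents with independent edges. Real networks have clustering, hubs and near-symmetries, and their law is unknown. We ask what can be said for an arbitrary parent.

### 1.1 Related Work

The subsampling model is due to Pedarsani and Grossglauser [PG11]. Thresholds for two Erdős–Rényi graphs were found in [CK16, CK17, WXY22]. Rácz and Sridhar [RS23] studied two inhomogeneous graphs. Vassaux [V26] gave a model-free sufficient condition for partially aligning two graphs.

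Our starting point is the work of Ameen and Hajek [AH24]. They gave a sufficient condition for exactly aligning $m$ sparse inhomogeneous random graphs, and showed that it is sharp for Erdős–Rényi parents of logarithmic degree (see also [RZ24]). They left open the threshold for a general edge probability matrix.

Their converse lets a genie align all graphs but one, and they developed it into a general *last-matching* method in [AH26]. This bound is not always sharp. For Gaussian graphs it falls short of the threshold of Vassaux and Massoulié [VM25] by a factor $2(m-1)/m$. Even and Ganassali [EG25] studied Gaussian graphs with growing $m$, and Wang and Hu [WH26] studied a related multi-view matching problem. To our knowledge, no general bound on the loss of the method was known.

McGregor and Sengupta [MS24] showed that a uniformly random parent can be reconstructed from $O(s^{-1}\log n)$ unlabeled samples, whereas some parents need exponentially many. In multi-reference alignment with a Gaussian signal, Romanov, Bendory and Ordentlich [RBO21] found that the blind problem and the known-signal problem have the same phase transition. Theorem 1 is a result of this kind for every graph.

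Several of our tools are borrowed. Splitting a graph into independent parts is the sprinkling method, used for inference in [AS15]. Embedding counts control edge reconstruction in [Lov72, Mül77]. Lemma 10 is a list version of weighted majority [LW94], related to [MSTY23, CEH+25]. The telescoping in Theorem 6 is in the spirit of the pinning lemma [Mon08].

### 1.2 Contributions

We compare the blind problem with two genie-aided problems.

- **Known parent.** For every parent, the blind and known-parent thresholds differ by at most $10\log n/m$ (Theorem 1). The constant $10$ cannot be replaced by $1/10$ (Theorem 7). This answers the threshold question of [AH24] when $ms\gg\log n$.
- **Last matching.** Any algorithm for the last matching yields a blind algorithm with a logarithmic loss (Theorem 4). The loss cannot be made constant (Theorem 8).

The common idea is that the two halves of a split graph are aligned with each other for free. They therefore supply labeled data on which a conjectured alignment can be tested.

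The results are information-theoretic, and the estimators do not run in polynomial time. We do not determine the sharp threshold for a general parent when $m$ is bounded.

## 2 Model

Let the parent $G$ be any graph on $[n]$, $n\ge 2$. A *sample of rate $\lambda$* keeps each edge of $G$ independently with probability $s=1-e^{-\lambda}$. We use rates because they add when independent samples are merged. We observe
$$G_i=\pi_iH_i,\qquad i=1,\dots,m,$$
where the $H_i$ are independent samples of a known rate and the $\pi_i$ are independent uniform permutations. Put $\pi_{ij}=\pi_j\pi_i^{-1}$. *Exact recovery* means finding all of $\pi_{12},\dots,\pi_{1m}$. The parameters $m$ and $\lambda$ may depend on $n$.

**Some special cases.** The parent may be fixed or drawn from any law. One example is the inhomogeneous graph $\mathrm{RG}(n,\mathbf P)$, in which each pair $e$ is an edge independently with probability $p_e\in[0,1]$. Block models, geometric graphs and preferential attachment graphs are others. In [AH24] the first graph keeps its labels. Theorem 1 holds under either convention, and the two conventions agree for laws invariant under relabeling.

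**Known parent.** For a sample $H$ of rate $\lambda$, define
$$q(G,\lambda)=\mathbb P(\sigma H\subseteq G\text{ for some }\sigma\ne \mathrm{id}),\qquad \bar q(G,\lambda)=\mathbb P(\sigma H\subseteq G\text{ for some }\sigma\notin \mathrm{Aut}(G)).$$
Thus $q$ is the probability that a sample has more than one embedding in its parent. Note that $\bar q\le q$, and that $\bar q\to0$ as $\lambda\to\infty$ for every fixed $G$.

**Last matching.** Let $T$ and $H$ be independent samples of rates $(m-1)\lambda$ and $\lambda$. The *template* $T$ represents the union of $m-1$ aligned graphs. A *matcher* is any function $\psi$ from pairs of graphs to permutations. Its error is
$$\delta_\psi(G)=\mathbb P\big(\psi(\pi T,\pi'H)\ne\pi'\pi^{-1}\big),$$
where $\pi,\pi'$ are independent and uniform.

**Notation.** Graphs are identified with their edge sets, and $\cong$ denotes isomorphism. Logarithms are natural unless a base is shown. Shannon entropy is written $\mathsf H$.

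## 3 Main Results and Algorithms

### 3.1 Exact recovery threshold: positive results

**Theorem 1.** *Let $G$ be any graph on $[n]$. Let $m\ge2$, $\lambda>0$ and $\gamma=10\log n/m$, and write $q=q(G,\lambda)$.*

*(a) At rate $\lambda$, any estimator, even one that knows $G$, achieves exact recovery with probability at most $(1-q/2)^{m-1}$.*

*(b) At rate $\lambda+\gamma$, Algorithm 1 achieves exact recovery with probability at least $1-mq-1/n$. It uses no information about $G$.*

*(c) If $\bar q(G,\lambda)\le1/4$, then at rate $\lambda+\gamma$ Algorithm 1 outputs a graph isomorphic to $G$ with probability at least $1-e^{-m/8}-1/n$.*

Averaging (a) and (b) over the parent gives the threshold.

**Corollary 2 (Sharp threshold).** *Let the parent have any law, and suppose $m\lambda/\log n\to\infty$. The condition*
$$m\,q(G,\lambda)\to0\quad\text{in probability}\tag{1}$$
*is necessary for exact recovery with probability $1-o(1)$ at rate $\lambda$. It is sufficient at rate $\lambda+\gamma=(1+o(1))\lambda$.*

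Condition (1) involves one sample and its parent, so it can be checked by a first moment computation. For a matrix $\mathbf P$, let
$$\Xi(\mathbf P,s)=\sum_{\sigma\ne\mathrm{id}}\exp\Big(-s\sum_{e:\,\sigma e\ne e}\big[p_e(1-p_e)+\tfrac12(p_e-p_{\sigma e})^2\big]\Big).$$

**Corollary 3 (Arbitrary $\mathbf P$).** *If $G\sim\mathrm{RG}(n,\mathbf P)$ and $s=1-e^{-\lambda}$, then $\mathbb E\,q(G,\lambda)\le\Xi(\mathbf P,s)$. In particular, fix $\varepsilon>0$ and let $m=o(n^\varepsilon)$. Algorithm 1 succeeds with probability $1-o(1)$ at rate $\lambda+\gamma$ in each of these cases:*

*(i) $s\sum_{j\ne i}p_{ij}(1-p_{ij})\ge(2+\varepsilon)\log n$ for all $i$;*

*(ii) $G$ is fixed, and every permutation that moves $k$ nodes sends at least $(1+\varepsilon)k\log n/s$ edges to non-edges.*

A few remarks are in order.

- No upper bound on $\max_e p_e$ is needed. Case (ii) is robust self-ordering in the sense of [GW21].
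- The term $(p_e-p_{\sigma e})^2$ in $\Xi$ shows that heterogeneity helps, although the algorithm does not know $\mathbf P$.
- By Theorem 1(c), *every* graph can be reconstructed from $O(\log n/\gamma)$ unlabeled samples once the rate exceeds its own embedding threshold by $\gamma\le 1$.

Theorem 1 says little when $m\lambda$ is small. The next result applies to all $m$ and $\lambda$.

**Theorem 4.** *There are an absolute constant $C$ and a sequence $\varepsilon_n\to0$ with the following property. For all $m\ge2$, $\lambda>0$ and matchers $\psi$, there are estimators such that for every parent $G$:*

*(a) given $M\ge Cm\log n$ graphs of rate $2\lambda$, each $\pi_{ij}$ is recovered with probability at least $1-C\delta_\psi(G)-\varepsilon_n$;*

*(b) given $m$ graphs of rate $C\lambda\log(mn)$, exact recovery is achieved with probability at least $1-C\delta_\psi(G)-\varepsilon_n$.*

**Corollary 5.** *Let the parent have any law. The existence of a matcher with $\mathbb E\,\delta_\psi(G)\to0$ is necessary for exact recovery of $m$ graphs with probability $1-o(1)$ at rate $\lambda$. It is sufficient at rate $C\lambda\log(mn)$.*

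The necessity is the last-matching converse of [AH26]. A comparison also holds when the last matching cannot be found exactly.

**Theorem 6.** *Let the parent have any law, and let $\eta=\mathsf H(\pi'\pi^{-1}\mid\pi T,\pi'H)$ be the equivocation of the last matching. For $M\ge2m$ graphs of rate $2\lambda$,*
$$\mathsf H(\pi_{12}\mid G_1,\dots,G_M)\le4\eta+e^{2-M/m}\log n!.$$

### 3.2 Exact recovery threshold: negative results

The additive term in Theorem 1 has the right order, even where it is a small fraction of $\lambda$.

**Theorem 7.** *Fix $\varepsilon\in(0,1/4]$. Let $n^{-1/2}\le\lambda\le\varepsilon/2$ and $m=\lceil\log n/(10\varepsilon\lambda)\rceil$. There is an Erdős–Rényi parent that satisfies (1), but for which every estimator at rate $\lambda+\log n/(10m)$ fails with probability at least $\varepsilon$, for all large $n$.*

The logarithm in Theorem 4 cannot be replaced by a constant.

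**Theorem 8.** *For every integer $K\ge2$ there are $m$, $\lambda$ and, for infinitely many $n$, a law for the parent with the following properties. Some matcher has $\mathbb E\,\delta_\psi(G)\le1/K$. Yet, given $Km$ graphs of rate $K\lambda$, every estimator of $\pi_{12}$ errs with probability at least $1/2$.*

### 3.3 Estimation Algorithms

Both algorithms split each observed graph into two independent samples with the same labeling (Lemma 9). An *$F$-completion* of a graph $A$ is a graph on $[n]$ that contains $A$ and is isomorphic to $F$.

> **Algorithm 1: Matching through held-out edges**
> 1. Split each $G_i$ into $A_i$ of rate $\lambda$ and $B_i$ of rate $\gamma$.
> 2. *Accept* a graph $F$ if at least $m/2$ of the $A_i$ have exactly one $F$-completion $F_i$, and $B_i\subseteq F_i$ for every such $i$.
> 3. Let $\widehat G$ be an accepted graph with the fewest edges. Choose $\widehat\pi_i$ with $A_i\subseteq\widehat\pi_i\widehat G$. Return $\widehat G$ and $\widehat\pi_{1i}=\widehat\pi_i\widehat\pi_1^{-1}$.

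Here and below, if a required object does not exist, the output is arbitrary.

The second algorithm treats alignment as supervised learning. An *example* is a pair $(x,y)$ distributed as
$$x=(\pi H,\pi'H'),\qquad y=\pi'\pi^{-1},$$
where $H,H'$ are independent samples of rate $\lambda$ and $\pi,\pi'$ are independent and uniform. One observed graph of rate $2\lambda$ yields one example with a known label: split it, and relabel the second half by a uniform $y$ of our choice.

A *predictor* $f$ maps $x$ to a permutation, and $\mathrm{err}(f)=\mathbb P(f(x)\ne y)$. A *list predictor* $\mathcal L$ maps $x$ to a set of permutations. Its error is $\mathrm{err}(\mathcal L)=\mathbb P(y\notin\mathcal L(x))$, and its size is $\max_x|\mathcal L(x)|$. Every graph $T'$ defines a predictor
$$f_{T'}(x_1,x_2)=\psi(T',x_2)\,\psi(T',x_1)^{-1}.$$

We use two subroutines.

- $\mathrm{Cand}(\mathcal L)$ takes a *batch* of $2m+1$ graphs, split into halves $(U_i,U_i')$, $0\le i\le 2m$. It returns all predictors $f_{T'}$ with $T'=\bigcup_{i\in I}z_i^{-1}U_i'$, where $I\subseteq[2m]$, $|I|=m-1$ and $z_i\in\mathcal L(U_0,U_i)$.
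- $\mathrm{Shrink}(\mathcal F,\ell)$ takes $576m$ examples. It returns the list predictor of size at most $\ell$ given by Lemma 10, or the empty list if $\mathcal F$ is empty.

> **Algorithm 2: Matching through shrinking lists**
> 1. Set $J=\lceil2\log_2n\rceil$, $t=4J$ and $\ell_j=(4t)^{2^j}$. Let $\mathcal L_J$ list all permutations, and let $\mathcal L_0,\dots,\mathcal L_{J-1}$ be empty.
> 2. Repeat $t$ times: take one fresh batch and $576m$ fresh examples. Use them to update, simultaneously for all $j<J$,
> $$\mathcal L_j\leftarrow\mathcal L_j\cup\mathrm{Shrink}(\mathrm{Cand}(\mathcal L_{j+1}),\ell_j).$$
> 3. Let $\mathcal F$ be the union of $\mathrm{Cand}(\mathcal L_0)$ over $t$ fresh batches. Return the $\widehat f\in\mathcal F$ with the fewest mistakes on $mt$ fresh examples.

Algorithm 2 uses at most $600mt=O(m\log n)$ graphs of rate $2\lambda$.

## 4 Preliminaries: On Splitting and List Prediction

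**Lemma 9.** *A relabeled sample $\pi H$ of rate $\lambda_1+\dots+\lambda_k$ can be turned into $(\pi H^1,\dots,\pi H^k)$, where the $H^j$ are independent samples of rates $\lambda_j$. This requires no knowledge of $G$ or $\pi$.*

*Proof.* For each observed edge, draw independent $\xi_j\sim\mathrm{Bern}(1-e^{-\lambda_j})$, conditioned on not all being zero. Put the edge in part $j$ if $\xi_j=1$. A parent edge is unobserved with probability $\prod_je^{-\lambda_j}$, which is the probability of the excluded outcome. ∎

**Lemma 10.** *Let $\mathcal F$ be a nonempty finite set of predictors and let $\ell\ge4$. From $K$ independent examples one can construct a random list predictor $\mathcal L$ of size at most $\ell$ with*
$$\mathbb E\,\mathrm{err}(\mathcal L)\le2\min_{f\in\mathcal F}\mathrm{err}(f)+\frac{2\log|\mathcal F|}{K\log\ell}.$$

*Proof.* Give each predictor weight $1$ and read the examples in order. Before the $k$th example, let $\mathcal L^k(x)$ contain each $y$ for which $\{f:f(x)=y\}$ holds at least a fraction $1/\ell$ of the total weight. This list has size at most $\ell$.

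Call step $k$ a *miss* if $y_k\notin\mathcal L^k(x_k)$. On a miss, multiply by $\ell$ the weight of each $f$ with $f(x_k)=y_k$. This at most doubles the total weight.

Let $a$ be the number of misses, and $b$ the number of mistakes of a fixed minimizer of $\mathrm{err}$. Its final weight is at least $\ell^{a-b}$, so $\ell^{a-b}\le2^a|\mathcal F|$. Since $\ell\ge4$, this gives $a\le2b+2\log|\mathcal F|/\log\ell$.

Now $\mathbb Ea=\sum_k\mathbb E\,\mathrm{err}(\mathcal L^k)$ and $\mathbb Eb=K\min_f\mathrm{err}(f)$. Return $\mathcal L^k$ for a uniformly random $k$. ∎

## 5 Proofs for Main Results

### 5.1 Analyzing Algorithm 1: Proof of Theorem 1

A false parent could embed a sample in very many ways. Requiring a unique completion makes it commit to one before the held-out edges are read.

**Lemma 11.** *With probability at least $1-1/n$, Algorithm 1 accepts no graph $F$ with $|F|\le|G|$ and $F\not\cong G$.*

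*Proof.* Acceptance depends only on the isomorphism type of $F$. Let
$$r(F)=\min_{F'\cong F}|G\setminus F'|.$$
If $|F|\le|G|$ and $F\not\cong G$, then $r(F)\ge1$.

Fix such an $F$ and condition on all $\pi_i$ and $A_i$. This determines which $A_i$ have a unique completion, and it determines those completions $F_i$. The $B_i$ are still independent samples of rate $\gamma$ from the graphs $\pi_iG$.

The event $B_i\subseteq F_i$ requires $B_i$ to avoid $\pi_iG\setminus F_i$, which has at least $r(F)$ edges. Acceptance needs this for at least $m/2$ specified indices. Hence
$$\mathbb P(F\text{ is accepted})\le e^{-\gamma r(F)m/2}=n^{-5r(F)}.$$

A type with $r(F)=r$ has a representative obtained from $G$ by deleting $r$ edges and adding at most $r$. With $N=\binom n2$, there are at most $N^r(N+1)^r\le(n^4/4)^r$ such types. The union bound gives $\sum_{r\ge1}(4n)^{-r}\le1/n$. ∎

*Proof of Theorem 1.* (a) Reveal $G$ and $\pi_1$. The pairs $(\pi_i,G_i)$, $i\ge2$, are independent. The likelihood of $\pi_i=\pi$ is
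$$s^{|G_i|}(1-s)^{|G|-|G_i|}\,\mathbf 1\{\pi^{-1}G_i\subseteq G\}.$$
So the posterior of $\pi_i$ is uniform on a set that has at least two elements with probability $q$. The optimal success probability is therefore at most $(1-q/2)^{m-1}$.

(c) The graph $\pi_iG$ is a $G$-completion of $A_i$, and it contains $B_i$. It is the only completion with probability $1-\bar q$, independently over $i$. So $G$ is accepted whenever at least $m/2$ of these events occur. By Hoeffding's inequality this has probability at least $1-e^{-m/8}$. If $G$ is accepted and the event of Lemma 11 holds, then $\widehat G\cong G$.

(b) With probability at least $1-mq$, every $A_i$ has exactly one embedding in $G$. Then $G$ is accepted, and on the event of Lemma 11 we have $\widehat G=\rho G$ for some permutation $\rho$. Uniqueness of the embeddings gives $\widehat\pi_i\rho=\pi_i$ for all $i$. Hence $\widehat\pi_{1i}=\pi_{1i}$. ∎

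Corollary 3 is proved in Appendix A.

### 5.2 Analyzing Algorithm 2

A correctly aligned template gives a good predictor, but there are about $(n!)^{m-1}$ candidate templates. Lists of size $\ell^2$ reduce this number to $\ell^{O(m)}$. Then $O(m)$ examples suffice to learn lists of size $\ell$. We start from size $n!$, so $O(\log n)$ such square roots are needed.

Fix $G$ and write $\delta=\delta_\psi(G)$. Call a list predictor *good* if its error is at most $1/16$.

**Lemma 12.** *If $\mathcal L$ has size at most $L$, then $|\mathrm{Cand}(\mathcal L)|\le(4L)^m$. If $\mathcal L$ is good and the batch is fresh, then with probability at least $3/4$ the set $\mathrm{Cand}(\mathcal L)$ contains a predictor of error at most $16\delta$.*

*Proof.* For $L\ge1$ the number of choices is at most $\binom{2m}{m-1}L^{m-1}\le(4L)^m$.

Write $(U_i,U_i')=(\pi_iH_i,\pi_iH_i')$. Call $i\in[2m]$ a *hit* if $\pi_i\pi_0^{-1}\in\mathcal L(U_0,U_i)$. Each pair $((U_0,U_i),\pi_i\pi_0^{-1})$ is an example, so the expected number of non-hits is at most $2m/16$. By Markov's inequality, there are at least $m-1$ hits with probability at least $7/8$.

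Let $I^*$ consist of the first $m-1$ hits if they exist, and let $I^*=[m-1]$ otherwise. Put
$$T^*=\pi_0\bigcup_{i\in I^*}H_i'.$$
If there are at least $m-1$ hits, then $f_{T^*}\in\mathrm{Cand}(\mathcal L)$.

The set $I^*$ depends only on the permutations and the first halves. Hence $\bigcup_{i\in I^*}H_i'$ is a sample of rate $(m-1)\lambda$ that is independent of $\pi_0$.

For a fresh example $x=(\pi H,\pi'H')$, the two calls to $\psi$ in $f_{T^*}(x)$ should return $\pi\pi_0^{-1}$ and $\pi'\pi_0^{-1}$. Each errs with probability $\delta$, and if neither errs then $f_{T^*}(x)=\pi'\pi^{-1}$. So $\mathbb E\,\mathrm{err}(f_{T^*})\le2\delta$. By Markov's inequality, $\mathrm{err}(f_{T^*})\le16\delta$ with probability at least $7/8$. ∎

**Lemma 13.** *Suppose $\delta\le1/4000$. With probability at least $1-1/n-4^{-t}-1/t$, the output of Algorithm 2 satisfies*
$$\mathrm{err}(\widehat f)\le16\delta+2\sqrt{\log(16t^2)/t}.$$

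*Proof.* We have $\ell_J\ge2^{n^2}\ge n!$. For $j<J$, each round adds at most $\ell_j$ entries to each list $\mathcal L_j(x)$. So every $\mathcal L_j$ always has size at most $t\ell_j$. Since $\ell_{j+1}=\ell_j^2$ and $4t\le\ell_j$, Lemma 12 gives
$$|\mathrm{Cand}(\mathcal L_{j+1})|\le(4t\ell_j^2)^m\le\ell_j^{3m}.$$

Condition on the past at the start of a round, and suppose that $\mathcal L_{j+1}$ is good. With probability at least $3/4$, some candidate has error at most $16\delta$. Given such a candidate set, Lemma 10 bounds the expected error of the new list by
$$32\delta+\frac{6m}{576m}\le\frac1{48}.$$
The new list is then good with probability at least $2/3$. Altogether, $\mathcal L_j$ is good after the round with probability at least $1/2$.

Let $j^*$ be the least index of a good list. Initially $j^*=J$. It never increases, because lists only grow. While it is positive, it decreases in each round with conditional probability at least $1/2$. So $\mathcal L_0$ is good after step 2, except with probability
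$$\mathbb P\big(\mathrm{Bin}(t,1/2)<t/4\big)\le e^{-t/8}\le1/n.$$

Suppose $\mathcal L_0$ is good. Its size is at most $4t^2$, so in step 3 we have $|\mathcal F|\le t(16t^2)^m$. By Lemma 12, $\mathcal F$ contains a predictor of error at most $16\delta$, except with probability $4^{-t}$.

Finally, apply Hoeffding's inequality and a union bound over $\mathcal F$. Except with probability $1/t$, every empirical error is within
$$\sqrt{\frac{\log(2t|\mathcal F|)}{2mt}}\le\sqrt{\frac{\log(16t^2)}{t}}$$
of the true error. The claim follows. ∎

### 5.3 Piecing it together: Proof of Theorem 4

Take $C\ge4000$. Then we may assume $\delta\le1/4000$, since otherwise the bounds are vacuous. All $o(1)$ terms below depend only on $n$.

(a) Run Algorithm 2 on graphs other than $G_i$ and $G_j$. Apply $\widehat f$ to one half of $G_i$ and one half of $G_j$. These form a fresh example with label $\pi_{ij}$. By Lemma 13, the error probability is at most $16\delta+o(1)$.

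(b) Let $v=\lceil8\log(mn)\rceil$. Split each graph into $600t$ training parts of rate $2\lambda$ and $v$ test parts of rate $\lambda$. This needs total rate $O(\lambda\log(mn))$, and any excess is discarded.

Relabel every training part by a fresh uniform permutation. The results are $600mt$ independent observations of rate $2\lambda$, and they are independent of $\pi_1,\dots,\pi_m$. Run Algorithm 2 on them. By Lemma 13, $\mathrm{err}(\widehat f)\le1/4$ with probability $1-o(1)$.

Let $X_{iu}$ be the $u$th test part of $G_i$. For $2\le j\le m$ and $u\le v$, draw fresh uniform permutations $\alpha,\beta$ and compute
$$\beta^{-1}\,\widehat f(\alpha X_{1u},\beta X_{ju})\,\alpha.$$
Fix $j$ and condition on $\widehat f$ and the $\pi_i$. These $v$ guesses are independent, and each equals $\pi_{1j}$ with probability $1-\mathrm{err}(\widehat f)$. When $\mathrm{err}(\widehat f)\le1/4$, their majority errs with probability at most $e^{-v/8}\le1/(mn)$. A union bound over $j$ finishes the proof. ∎

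*Proof of Corollary 5.* Sufficiency follows by averaging (b) over $G$. For necessity, take an instance $(\pi T,\pi'H)$ of the last matching. Split $\pi T$ into $m-1$ parts of rate $\lambda$ and relabel them by known uniform permutations. Together with $\pi'H$ they form an instance of the $m$-graph problem, whose solution gives $\pi'\pi^{-1}$. Fixing the best value of the auxiliary randomness gives a matcher. ∎

### 5.4 Proof of Theorem 6

Let $K=M-m$. Take one half of each of $G_1,\dots,G_m$. Split each of the other $K$ graphs, and relabel its second half by a fresh uniform permutation.

This produces graphs $Z_j=g_jH_j$, $1\le j\le m+2K$. The $g_j$ are independent and uniform, the $H_j$ are conditionally independent samples of rate $\lambda$, and $g_j=\pi_j$ for $j\le m$. We also know the permutations $R_k=g_{m+2k}\,g_{m+2k-1}^{-1}$, $1\le k\le K$.

Let $\mathcal D_k$ consist of all the $Z_j$ together with $R_1,\dots,R_k$. Put $W=(g_jg_1^{-1})_{2\le j\le m}$ and
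$$\Phi_k=\mathsf H(W\mid\mathcal D_k),\qquad u_k=\mathsf H(g_2g_1^{-1}\mid\mathcal D_k).$$
The indices not involved in $R_1,\dots,R_k$ are exchangeable. Hence $\Phi_k\le mu_k$, and $\mathsf H(R_{k+1}\mid\mathcal D_k)=u_k$ for $k<K$.

From $W$ and $\mathcal D_k$ we can form the template $g_1(H_1\cup\dots\cup H_{m-1})$. The permutation $R_{k+1}$ is determined by two last matchings against this template. So $\mathsf H(R_{k+1}\mid W,\mathcal D_k)\le2\eta$, and
$$\Phi_k-\Phi_{k+1}=I(W;R_{k+1}\mid\mathcal D_k)\ge u_k-2\eta.\tag{2}$$

It follows that $\Phi_{k+1}\le(1-1/m)\Phi_k+2\eta$. Since $\Phi_0\le m\log n!$, we get
$$\Phi_k\le2m\eta+me^{-k/m}\log n!.$$
Now sum (2) over $K-m\le k<K$. As $u_k$ is nonincreasing, $m(u_K-2\eta)\le\Phi_{K-m}$. Therefore $u_K\le4\eta+e^{2-M/m}\log n!$.

Finally, $\mathcal D_K$ was generated from $G_1,\dots,G_M$ using independent randomness. So $\mathsf H(\pi_{12}\mid G_1,\dots,G_M)\le u_K$. ∎

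### 5.5 On Necessary Conditions: Proof of Theorem 7

The parent is nearly complete, so only its few non-edges carry information about the alignment. Let $s=1-e^{-\lambda}$. Choose $\rho\le1/2$ with
$$\rho(1-\rho)s=(2+\varepsilon/4)\frac{\log n}{n},$$
and let every $p_e=1-\rho$. Then $\rho=O(n^{-1/2}\log n)$, so $\log(1/\rho)\ge\frac13\log n$ for large $n$. Also $m\to\infty$ and $m\lambda=(1+o(1))\log n/(10\varepsilon)$.

*Condition (1) holds.* At most $n^k$ permutations move exactly $k$ nodes, and each of them moves at least $k(n-k/2-1)$ pairs. Their total contribution to $\Xi$ is at most $n^{-3k/4}$ if $k\le n/4$, and at most $n^{-\varepsilon k/10}$ otherwise. By Corollary 3, $\mathbb Eq=O(n^{-3/2})$. Since $m=O(\sqrt n\log n)$, condition (1) follows.

*Recovery fails.* Let $\lambda'=\lambda+\log n/(10m)$, $s'=1-e^{-\lambda'}$ and $z=e^{-m\lambda'}$. Given the permutations, the aligned edge indicators are independent over pairs, with law
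$$\nu=(1-\rho)\,\mathrm{Bern}(s')^{\otimes m}+\rho\,\delta_{\mathbf 0},$$
where $\delta_{\mathbf 0}$ is the point mass at the zero vector. Compare with $m$ independent Erdős–Rényi graphs of density $s'$. This bounds the mutual information $I$ between the permutations and the observations by $\binom n2D$, where $D=D(\nu\,\|\,\mathrm{Bern}(s')^{\otimes m})$.

Only the zero vector contributes positively to $D$. Hence
$$D\le(z+\rho)\log(1+\rho/z)\le\rho\big[2+(\log(\rho/z))_+\big].$$
Moreover,
$$\log(\rho/z)\le m\lambda-\tfrac7{30}\log n=\big(1-\tfrac73\varepsilon+o(1)\big)m\lambda.$$
So $D\le(1-2\varepsilon)\rho m\lambda$ for large $n$. Using $\lambda/s\le1+\lambda\le1+\varepsilon/2$, we obtain
$$I\le(1+o(1))\big(1+\tfrac\varepsilon8\big)\big(1+\tfrac\varepsilon2\big)(1-2\varepsilon)\,mn\log n\le\big(1-\tfrac54\varepsilon+o(1)\big)(m-1)\log n!.$$
The target is uniform on $(n!)^{m-1}$ values. By Fano's inequality, the error probability is at least $\frac54\varepsilon-o(1)$. ∎

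Theorem 8 is proved in Appendix B.

## 6 Conclusion

For any parent, sufficiently many unlabeled samples can be aligned at essentially the rate needed when the parent is known. For any number of samples, a two-graph problem determines the threshold up to a logarithmic factor. Several questions remain.

- **Few graphs.** What is the sharp threshold for a general parent when $m$ and $s$ are fixed?
- **The worst-case gap.** The loss of the last-matching bound is unbounded and at most logarithmic. What is its true order?
- **Efficient algorithms.** For which parents can the searches in Algorithms 1 and 2 be done in polynomial time?
- **Other noise.** Lemma 9 uses the fact that the noise only deletes edges. Does Theorem 1 survive when false edges are also added?

## Appendix A. On unique embeddings: Proof of Corollary 3

We use the cycle decomposition of [CK16]. Let $G_e$ be the indicator that $e$ is an edge. A permutation $\sigma$ sends equally many edges to non-edges as non-edges to edges. Hence
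$$\mathbb P(\sigma H\subseteq G\mid G)=\prod_e(1-s)^{\frac12\mathbf 1\{G_e\ne G_{\sigma e}\}}.$$
The expectation factors over the cycles of $\sigma$ on pairs. A cycle $e_1,\dots,e_\ell$ with $\ell\ge2$ contributes $\mathrm{tr}(M_{e_1}\cdots M_{e_\ell})$, where
$$M_e(a,b)=\sqrt{\mathbb P(G_e=a)\,\mathbb P(G_{\sigma e}=b)}\;(1-s)^{\frac12\mathbf 1\{a\ne b\}},\qquad a,b\in\{0,1\}.$$
The trace is at most the product of the Frobenius norms, and
$$\|M_e\|_F^2=1-s\big[p_e(1-p_e)+p_{\sigma e}(1-p_{\sigma e})+(p_e-p_{\sigma e})^2\big].$$
Apply $1-x\le e^{-x}$, multiply over the moved pairs, and sum over $\sigma\ne\mathrm{id}$. This gives $\mathbb Eq\le\Xi$.

Suppose $\sigma$ moves a set $S$ of $k\ge2$ nodes. It moves every pair that meets $S$, except at most $k/2$ transposed pairs.

In case (i), the exponent in $\Xi$ is therefore at least $k(1+\varepsilon/2)\log n-k/8$. In case (ii), $\mathbf P$ is the adjacency matrix of $G$, and the exponent is $s|G\setminus\sigma G|\ge k(1+\varepsilon)\log n$. In both cases $\Xi=O(n^{-\varepsilon})$, and Theorem 1(b) applies. ∎

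## Appendix B. An unbounded gap: Proof of Theorem 8

The parent will be a symmetric backbone together with a few special edges that break the symmetry. We first build the backbone.

Let $V$ be a finite abelian group of odd order. It acts on $V\times[n']$ by the translations $\tau_v(w,j)=(w+v,j)$. We write $x+v$ and $e+v$ for translates of nodes and pairs. Since $|V|$ is odd, the action on pairs is free. Put $n=|V|n'$.

**Lemma 14.** *Fix $V$, $\lambda$ and an integer $N$. For large $n'$ there is a translation-invariant graph $F$, with at least $N$ orbits of non-edges, that has the following property. With probability $1-o(1)$, every permutation other than a translation sends more than $N$ edges of a rate-$\lambda$ sample of $F$ outside $F$.*

*Proof.* Include each orbit of pairs in $F$ independently with probability $1/2$. Fix a permutation $\sigma$ that is not a translation, and let $X_v=\{x:\sigma x=x+v\}$. Let $k\ge1$ be the number of nodes outside a largest $X_v$.

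Take one of these $k$ nodes, $x$. At least $n/2$ other nodes $y$ share no set $X_v$ with $x$. For such a $y$, the pair $\sigma\{x,y\}$ can be a translate of $\{x,y\}$ only if $y$ is a translate of $\sigma x$. This excludes at most $|V|$ values of $y$. So for large $n$, at least $kn/5$ pairs $e$ lie in a different orbit from $\sigma e$.

Choose greedily $kn/(20|V|)$ of these pairs so that the orbits of all the $e$ and $\sigma e$ are distinct. This is possible because each choice rules out at most $4|V|$ pairs.

The events "$e$ is in the sample and $\sigma e\notin F$" are then independent, each with probability $s/4$. By a Chernoff bound, at most $N$ of them occur with probability at most $e^{-ckn}$, where $c>0$ does not depend on $k$ or $n$.

At most $|V|n^k$ permutations have a given value of $k$. So the total failure probability, averaged over $F$, is $o(1)$. Also $F$ has at least $N$ orbits of non-edges with probability $1-o(1)$. Hence a suitable $F$ exists. ∎

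**Parameters.** Put $\zeta=1/(10K)$ and choose $\kappa$ with $e^{-\kappa}<\zeta$. Choose $m$ so large that, with $M=Km$ and $r=\lfloor(m-1)\kappa/2\rfloor\ge1$,
$$\mathbb P\big(\mathrm{Pois}((m-1)\kappa)\le r\big)<\zeta,\qquad M\,\mathbb P\big(\mathrm{Pois}(K\kappa)>r\big)<\zeta.$$
Let $\lambda=\kappa/N$. By the Poisson limit, we can fix $N$ so large that independent samples of the set $[N]$ satisfy the following.

1. A sample of rate $\lambda$ is nonempty with probability at least $1-\zeta$.
2. A sample of rate $(m-1)\lambda$ has more than $r$ elements with probability at least $1-\zeta$.
3. With probability at least $1-2\zeta$, $M$ samples of rate $K\lambda$ are pairwise disjoint and each has at most $r$ elements.

Fix a prime $Q>M+N$. Let $\mathcal C$ be the set of functions $c:[N]\to\mathbb F_Q$ that take each value at most $r$ times, and let $V=\mathbb F_Q^{\mathcal C}$.

**The parent.** Take $F$ from Lemma 14, with $n$ so large that its failure probability is below $\zeta$. Pick non-edges $e_1,\dots,e_N$ from distinct orbits. Draw $b$ uniformly from $V$, and set
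$$x_i(b)=\big(b_c\,c(i)\big)_{c\in\mathcal C}\in V,\qquad G=F\cup\{e_i+x_i(b):i\in[N]\}.$$
The $N$ added edges are the *special* edges.

**The last matching succeeds.** Given $\pi T$, find a permutation $\alpha$ such that $\alpha\pi T$ has at most $N$ edges outside $F$. One exists, namely $\pi^{-1}$. By Lemma 14, $\alpha\pi=\tau_v$ for some $v$, except with probability $\zeta$.

The edges outside $F$ then reveal $i$ and $x_i(b)+v$ for each special edge of $T$. If there are more than $r$ of these, every $c\in\mathcal C$ takes two different values on their indices. This determines every $b_c$, hence $v$, and hence $\pi$.

The same procedure applied to $\pi'H$ finds $\pi'$ up to a translation. Since $b$ is now known, one special edge of $H$ determines that translation. The total error probability is at most $4\zeta<1/K$.

**Blind alignment fails.** For $l\in[M]$, let $F_l\subseteq F$ be the backbone part of the $l$th sample. Let $S_l\subseteq[N]$ index its special edges. Condition on sets $S_1,\dots,S_M$ that satisfy item 3.

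Define $c(i)=l$ for $i\in S_l$, and $c(i)=M+i$ for all remaining $i$. Then $c\in\mathcal C$. Let $\mathbf 1_c\in V$ be the corresponding unit vector. For $u\in\mathbb F_Q$, consider the transformation
$$b\mapsto b+u\mathbf 1_c,\qquad F_l\mapsto F_l+ul\,\mathbf 1_c,\qquad\pi_l\mapsto\pi_l\,\tau_{-ul\mathbf 1_c}.$$
These transformations form an action of $\mathbb F_Q$ that preserves the conditional law.

Because $c=l$ on $S_l$, the whole $l$th sample is translated by $ul\,\mathbf 1_c$. So every observation $G_l$ is unchanged. However, $\pi_{12}$ becomes $\pi_2\,\tau_{-u\mathbf 1_c}\,\pi_1^{-1}$, and these $Q$ permutations are distinct.

Any estimator is therefore correct with conditional probability at most $1/Q$. Its error probability is at least $(1-2\zeta)(1-1/Q)\ge1/2$. ∎
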